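\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Pb}{\mathbf P}
\newcommand{\Eb}{\mathbf E}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Rc}{\mathcal R}
\newcommand{\qsd}{\Pi_n^{\mathrm{qsd}}}
\newcommand{\hb}{\bar h}
\newcommand{\one}{\mathbf 1}

\title{Sharp convergence to quasi-stationarity and cutoff for the stochastic Becker-D\"oring model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the stochastic Becker-D\"oring model conditioned on the event that no cluster has exceeded a given size. For arbitrary coefficients and every initial law, we prove convergence to the quasi-stationary distribution of Hingant and Yvinec, with the optimal rate and the exact asymptotic constant, and we compute the law of the nucleation time. For the classical power-law coefficients close to saturation, we show that the worst-case convergence has a cutoff. Its location changes nature at a threshold on the exponents, and in the physical range we determine its profile. We also obtain the asymptotics of the spectral gap and prove the double-exponential law for the transient nucleation rate.

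\smallskip

\noindent \footnotesize {\bfseries Keywords}: Quasi-stationary distribution; Metastability; Cutoff; Becker-D\"oring; Nucleation

\noindent \footnotesize {\bfseries AMS MSC 2020}: 82C26; 60J27.
\end{abstract}

\section{Introduction}

In the Becker-D\"oring (BD) model, clusters gain and lose one monomer at a time according to the reactions
\[
\emptyset \xrightleftharpoons[b_2]{a_1z^2} C_2\,,\qquad C_i\xrightleftharpoons[b_{i+1}]{a_iz}C_{i+1}\,,\quad i\ge2\,.
\]
The monomer concentration $z$ is held constant, and $z$, $a_i$, $b_i$ are positive. When $z$ is slightly above a saturation value $z_s$, only clusters beyond a large critical size $n^*$ tend to grow. Nucleation is the first appearance of such a cluster.

The model was proposed in \cite{BD}, and metastability for its deterministic version was proved by Penrose \cite{Penrose} and Kreer \cite{Kreer}. Hingant and Yvinec \cite{HY} studied the Markov chain $\mathbf C(t)$ of cluster counts up to the time $\tau_n$ at which a cluster first exceeds size $n$. They found an explicit quasi-stationary distribution (QSD) $\qsd$, from which $\tau_n$ is exponential with an explicit parameter $J_n$. Set
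\[
D_\Pi(t)=\big\|\Pb_\Pi\{\mathbf C(t)\in\cdot\mid\tau_n>t\}-\qsd\big\|\,.
\]
Their main result \cite[Thm 5.2]{HY} states that, if the initial law $\Pi$ has a finite mean number of clusters,
\begin{equation}\label{eq:HY}
D_\Pi(t)\le K_n\Big(\frac{H_n^{\mathrm{in}}}{\Pb_\Pi\{\tau_n>t\}}+e^{J_nt}H_n^{\mathrm{qsd}}\Big)e^{-\gamma_nt}\,.
\end{equation}
Here $\gamma_n$ is the decay rate of a single cluster and the other constants are explicit. This bound is of order $e^{(J_n-\gamma_n)t}$. It does not decay when $a_1$ is large, since $J_n$ is proportional to $a_1$ and $\gamma_n$ does not depend on it. Metastability as $z\downarrow z_s$ is deduced in \cite{HY} for $n=n^*$ and initial clusters of bounded size. We know of no later improvement of \eqref{eq:HY}. General criteria such as those of \cite{CV} do not identify the rate.

The aim of this paper is to replace \eqref{eq:HY} by sharp statements. The initial law enters through the probability $G(\Pi)>0$ that no initial cluster ever exceeds size $n$. With no hypothesis on the coefficients or on $\Pi$, we bound $D_\Pi(t)$ by a multiple of $(1+\log(1/G(\Pi)))e^{-\gamma_nt}$, and we compute the limit of $e^{\gamma_nt}D_\Pi(t)$. A sharp rate at fixed $n$ still does not tell when the QSD is reached as $z\downarrow z_s$. We answer this question for $a_i=i^\alpha$ and $b_i=a_i(z_s+qi^{-\mu})$. For instance, if $\alpha\le2\mu$ and $n=n^*$, then for all $G_0\in(0,1)$ and $s\in\Rb$,
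\[
\sup_{G(\Pi)\ge G_0}D_\Pi(2t_-+s/\omega)\longrightarrow1-G_0^{\cosh(e^{-s})-1}\,,
\]
with explicit time scales $t_-\gg1/\omega$. If $\alpha>2\mu$, the cutoff occurs later, at a time proportional to $\log(1/J_n)$.

We use the particle description and the coupling idea of \cite{HY}, together with three classical tools: the Poisson structure of first-order networks \cite{Kingman}, the representation of birth-death passage times as sums of exponential variables \cite{KM}, and the decomposition of an excursion at its maximum \cite{Williams}. The double-exponential nucleation rate of Theorem \ref{thm:flux} was derived by formal asymptotics in \cite{Shneidman,TY}; see \cite{BCFN} for the discrete equations. Its analogue for reactive paths of small-noise diffusions is proved in \cite{CGLM,Bakhtin}. For the linearized subcritical BD equations, a different problem, non-matching cutoff bounds are given in \cite{MP}, and the threshold $\alpha=2\mu$ appears in the spectral gap estimates of \cite{CL}.

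\noindent\textbf{Outline}: Sec.~\ref{sec:model} defines the model and Sec.~\ref{sec:one} studies a single cluster. Sec.~\ref{sec:qsd} proves convergence to the QSD, and Sec.~\ref{sec:tau} gives the law of $\tau_n$. These results hold for all positive coefficients. Sec.~\ref{sec:meta} treats the limit $z\downarrow z_s$.

\noindent\textbf{Notation}: We write $I=\{2,\dots,n\}$ and $\Ec_n=\mathbb N_0^I$. For $C\in\Ec_n$ and a vector $\xi$ indexed by $I$, we set $\xi^C=\prod_i\xi_i^{C_i}$. In an expectation $\Eb_\Pi$, the letter $C$ is a configuration with law $\Pi$. The total variation distance $\|\cdot\|$ is half the $\ell^1$ distance. The standard Gaussian density and distribution function are $\varphi$ and $\Phi$.

\section{The model}\label{sec:model}

Fix $n\ge2$. Let $X$ be the birth-death chain that jumps from $i\in I$ to $i+1$ at rate $a_iz$ and to $i-1$ at rate $b_i$. It is stopped at the time $T$ when it reaches $1$ or $n+1$, and $\Pb_i$ is its law from $i$.

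The BD process starts from a configuration with law $\Pi$ on $\Ec_n$. New clusters of size $2$ arrive as a Poisson process of rate $a_1z^2$. All clusters evolve as independent copies of $X$, and they dissolve on reaching $1$. The number of clusters of size $i$ at time $t$ is $C_i(t)$, and $\tau_n$ is the first time a cluster reaches $n+1$. Since we stop at $\tau_n$, no non-explosion condition is needed.

Put $\pi_1=z$ and define
\[
w_i=a_iz\pi_i=b_{i+1}\pi_{i+1}\,,\qquad R_i=\sum_{k=1}^{i-1}\frac1{w_k}\,,\qquad J_n=\frac1{R_{n+1}}\,,\qquad \hb_i=J_nR_i\,,\qquad h_i=1-\hb_i\,.
\]
Then $h_i=\Pb_i\{X_T=1\}\in(0,1)$ for $i\in I$, the arrival rate is $w_1$, and $w_1\hb_2=J_n$. The measure $\qsd$ is the product of the Poisson laws with means $f_i=\pi_ih_i$, $i\in I$. It is a QSD by \cite[Prop.~5.1]{HY}. Finally, we set
\[
\Gc(\xi)=\Eb_\Pi[\xi^C]\,,\qquad G=G(\Pi)=\Gc(h)\in(0,1]\,.
\]

\section{Behaviour of a single cluster}\label{sec:one}

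Let $L$ be the generator of $X$ killed at $T$, and let $P_t=e^{tL}=(p_{ij}(t))_{i,j\in I}$. The matrix $L$ is self-adjoint for $\langle\xi,\xi'\rangle=\sum_{i\in I}\pi_i\xi_i\xi'_i$. With the convention $\xi_1=\xi_{n+1}=0$,
\begin{equation}\label{eq:green}
\langle\xi,-L\xi\rangle=\sum_{i=1}^nw_i(\xi_{i+1}-\xi_i)^2\,,\qquad\int_0^\infty p_{ij}(t)\,dt=R_{i\wedge j}\,h_{i\vee j}\,\pi_j\,.
\end{equation}
In particular $w_1\int_0^\infty p_{2j}=f_j$. The smallest eigenvalue $\gamma_n>0$ of $-L$ is simple, and we denote by $\psi$ its positive eigenvector of norm one. We write
\[
u(t)=P_th\,,\qquad v(t)=P_t\hb\,,\qquad\ell=u+v\,,\qquad d=h-u\,,\qquad g=h+v\,.
\]
Thus $u_i(t)=\Pb_i\{T>t,X_T=1\}$ and $v_i(t)=\Pb_i\{T>t,X_T=n+1\}$. At time $t$, a cluster started from $i$ is alive with probability $\ell_i$, has dissolved with probability $d_i$, and has not reached $n+1$ with probability $g_i$. With $K_n^2=\sum_{i\in I}\pi_i$, the spectral theorem gives
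\begin{equation}\label{eq:spectral}
\ell_i(t)\le K_n\pi_i^{-1/2}e^{-\gamma_nt}\,.
\end{equation}
The cutoff will be governed by the functions
\[
r^-(t)=u_2(t)/\hb_2\,,\qquad r^+(t)=v_2(t)/\hb_2\,,\qquad r=r^-+r^+\,.
\]
Let $S_n$ be a sum of independent exponential variables whose parameters are the $n-1$ eigenvalues of $-L$. Its mean and variance are $\theta_n$ and $V_n$. We set $S_1=0$ and write $S'_n$ for an independent copy.

\begin{lemma}\label{lem:S}
Under $\Pb_2\{\cdot\mid X_T=n+1\}$ and under $\Pb_n\{\cdot\mid X_T=1\}$, the time $T$ has the law of $S_n$. In particular $r^+(t)=\Pb\{S_n>t\}$. The law of $S_n$ increases stochastically with $n$, and
\begin{gather}
\theta_n=\sum_{i\in I}\pi_iR_ih_i\,,\qquad V_n\le2\sum_{2\le i\le j\le n}\pi_iR_i^2\pi_j\,,\label{eq:moments}\\
\log\Eb e^{\lambda S_n}\le\lambda\theta_n+\lambda^2V_n\le2\lambda\theta_n\qquad(0\le\lambda\le\gamma_n/2)\,.\label{eq:chernoff}
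\end{gather}
\end{lemma}

\begin{proof}
The two Laplace transforms are proportional to the corner entries $(\lambda-L)^{-1}_{2n}$ and $(\lambda-L)^{-1}_{n2}$. Since $L$ is tridiagonal, Cramer's rule shows that both are constant multiples of $1/\det(\lambda-L)$. This identifies the law. Monotonicity in $n$ follows from the interlacing of eigenvalues. The mean and variance are the traces of $(-L)^{-1}$ and $L^{-2}$, so \eqref{eq:green} gives \eqref{eq:moments}. For \eqref{eq:chernoff}, use $V_n\le\theta_n/\gamma_n$ and $-\log(1-\xi)\le\xi+\xi^2$ on $[0,1/2]$.
\end{proof}

\begin{lemma}\label{lem:r}
For all $i\in I$ and $t,t'\ge0$,
\begin{gather}
u_i(t)\le r^-(t)\,\hb_i\,,\qquad v_i(t)\le r^+(t)\,\hb_i\,,\label{eq:concave}\\
\langle u(t),u(t')\rangle=J_n\int_{t+t'}^\infty r^-\,,\qquad\langle u(t),v(t')\rangle=J_n\int_{t+t'}^\infty r^+\,.\label{eq:split}
\end{gather}
Moreover, for every nonempty $I'\subset I$,
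\begin{equation}\label{eq:max}
\frac1{\hb_2}\,\Pb_2\{T>t,\ X_T=1,\ \max X\in I'\}\le\max_{k\in I'}\Big(\frac{J_{k-1}}{J_n}\Big)^2\,\Pb\{S_k+S_k'>t\}\,.
\end{equation}
\end{lemma}

\begin{proof}
Since $Lu=\partial_tu\le0$, the sequence $w_i(u_{i+1}-u_i)$ is non-increasing. Hence $u_i\le w_1u_2R_i=r^-\hb_i$, and the same argument applies to $v$.

For any vector $\xi$, self-adjointness and \eqref{eq:green} give
\[
\langle P_th,P_{t'}\xi\rangle=\sum_jf_j(P_{t+t'}\xi)_j=w_1\int_{t+t'}^\infty(P_s\xi)_2\,ds\,.
\]
Taking $\xi=h$ and $\xi=\hb$ yields \eqref{eq:split}.

From $2$, the chain reaches $k$ before $1$ with probability $J_{k-1}/w_1$. From $k$, it reaches $1$ before $k+1$ with probability $J_k/w_k$. By the strong Markov property and Lemma \ref{lem:S},
\[
\frac1{\hb_2}\,\Pb_2\{T>t,\ X_T=1,\ \max X=k\}=\frac{J_n}{w_k}\,\frac{J_{k-1}J_k}{J_n^2}\,\Pb\{S_{k-1}+S'_k>t\}\,.
\]
Now \eqref{eq:max} follows from $J_k\le J_{k-1}$ and $\sum_kJ_n/w_k\le1$.
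\end{proof}

The next inequality passes from one cluster to arbitrarily many.

\begin{lemma}\label{lem:prod}
If $0\le\xi_i\le\xi_i'\le1$ and $\xi_i<1$ for all $i$, then $(\xi')^C-\xi^C\le\max_i(\xi'_i-\xi_i)/(1-\xi_i)$ for every $C$.
\end{lemma}

\begin{proof}
Label the clusters of $C$ and give them independent uniform marks in $[0,1]$. The left side is the probability that every mark is at most the corresponding $\xi'_i$ and some mark exceeds the corresponding $\xi_i$. Condition on the first label whose mark exceeds $\xi_i$.
\end{proof}

\section{Convergence to the quasi-stationary distribution}\label{sec:qsd}

Let $B_n=K_n\max_{i\in I}(\sqrt{\pi_i}\,h_i\hb_i)^{-1}$. This constant does not depend on the initial law.

\begin{theorem}\label{thm:qsd}
For every probability measure $\Pi$ on $\Ec_n$ and every $t\ge0$,
\begin{equation}\label{eq:main}
D_\Pi(t)\le B_n\Big(2+2\log\frac1G+J_n\theta_n\Big)e^{-\gamma_nt}\,.
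\end{equation}
In particular, $\qsd$ is the only QSD on $\Ec_n$. Furthermore,
\begin{equation}\label{eq:exact}
\lim_{t\to\infty}e^{\gamma_nt}D_\Pi(t)=\frac{|\kappa|}2\,\Eb_{\qsd}\Big|\sum_{i\in I}\frac{\psi_i}{h_i}(C_i-f_i)\Big|\,,\qquad\kappa=\sum_{i\in I}\psi_i\Big(\frac{\Eb_\Pi[C_ih^C]}{h_iG}-f_i\Big)\,.
\end{equation}
\end{theorem}

Suppose the initial state consists of $M\ge0$ clusters of size $2$. Then $\kappa=M\psi_2/h_2-\langle\psi,h\rangle$ and $\log(1/G)=M\log(1/h_2)$. So neither the rate in \eqref{eq:main} nor the linear growth in $\log(1/G)$ can be improved. The proof starts from the exact conditioned law.

\begin{lemma}\label{lem:law}
For $t\ge0$ and $\xi\in[0,1]^I$, with $u,d,g$ evaluated at $t$,
\begin{align}
\Pb_\Pi\{\tau_n>t\}&=\Gc(g)\exp\big(-J_n\Eb(t-S_n)_+\big)\,,\label{eq:tau}\\
\Eb_\Pi\big[\xi^{\mathbf C(t)}\mid\tau_n>t\big]&=\frac{\Gc(g+P_t(\xi-\one))}{\Gc(g)}\,\exp\langle h-u,\xi-\one\rangle\,,\label{eq:pgf}\\
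D_\Pi(t)&\le1-\frac{\Gc(d)}{\Gc(g)}+\langle u,\one\rangle\,.\label{eq:coupling}
\end{align}
\end{lemma}

\begin{proof}
Let all clusters run until time $t$, and classify those born in $(0,t]$ by their state at that time. By the Poisson marking theorem, the classes have independent Poisson sizes. The class of state $n+1$ has mean $J_n\int_0^t(1-r^+)=J_n\Eb(t-S_n)_+$. The class of state $j\in I$ has mean
\[
w_1\int_0^tp_{2j}=f_j-\sum_if_ip_{ij}(t)=\pi_j(h_j-u_j)\,.
\]
Conditioning the first class to be empty does not affect the others. An initial cluster of size $i$ contributes to $\Eb[\xi^{\mathbf C(t)};\tau_n>t]$ the independent factor $d_i+(P_t\xi)_i=g_i+(P_t(\xi-\one))_i$. This proves \eqref{eq:tau} and \eqref{eq:pgf}.

Given $\tau_n>t$, all initial clusters have dissolved with probability $\Gc(d)/\Gc(g)$. Adding independent Poisson variables with means $\pi_ju_j$ to the counts of the other clusters produces the law $\qsd$. This coupling gives \eqref{eq:coupling}.
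\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qsd}]
Put $\rho=B_ne^{-\gamma_nt}$. We may assume $\rho\le1/2$, as otherwise \eqref{eq:main} is trivial. By \eqref{eq:spectral}, $\ell_i\le\rho h_i\hb_i$. Hence $\langle u,\one\rangle\le\rho J_n\theta_n$ by \eqref{eq:moments}. Also $\log(1/g_i)\ge\hb_i-v_i\ge\hb_i/2$, so that
\[
\ell_i/g_i\le\rho\hb_i\le2\rho\log(1/g_i)\,.
\]
Given $\tau_n>t$, the initial configuration has law $\tilde\Pi(C)=g^C\Pi(C)/\Gc(g)$, and each initial cluster of size $i$ is alive with probability $\ell_i/g_i$. A union bound and Jensen's inequality give
\[
1-\frac{\Gc(d)}{\Gc(g)}\le2\rho\,\Eb_{\tilde\Pi}\Big[\log\frac1{g^C}\Big]\le2\rho\log\frac1{\Gc(g)}\le2\rho\log\frac1G\,.
\]
With \eqref{eq:coupling}, this proves \eqref{eq:main}. If $\Pi$ is a QSD, then $D_\Pi$ is constant, hence zero.

For \eqref{eq:exact}, read \eqref{eq:pgf} in the Banach algebra of power series in $\xi$ with summable coefficients. Its norm is the $\ell^1$ norm of measures. Since every $h_i<1$, the function $\Gc$ is analytic near $h$, whatever the tails of $\Pi$. In this algebra, $v(t)$ and $P_t(\xi-\one)$ are $O(e^{-\gamma_nt})$. Taylor's formula shows that \eqref{eq:pgf} equals
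\[
e^{\langle h,\xi-\one\rangle}\Big(1+\sum_i\frac{\partial_i\Gc(h)}{G}\,(P_t(\xi-\one))_i-\langle u,\xi-\one\rangle\Big)+O(e^{-2\gamma_nt})\,.
\]
Using $P_t=e^{-\gamma_nt}\langle\psi,\cdot\rangle\psi+o(e^{-\gamma_nt})$, this becomes
\[
e^{\langle h,\xi-\one\rangle}\big(1+\kappa e^{-\gamma_nt}\langle\psi,\xi-\one\rangle\big)+o(e^{-\gamma_nt})\,.
\]
The coefficients of $\xi^C$ in $e^{\langle h,\xi-\one\rangle}$ and in $\xi_ie^{\langle h,\xi-\one\rangle}$ are $\qsd(C)$ and $\qsd(C)C_i/f_i$. This gives \eqref{eq:exact}.
\end{proof}

\section{The law of $\tau_n$}\label{sec:tau}

By \eqref{eq:tau}, the nucleation rate of the initially empty system at time $t$ is exactly $J_n\Pb\{S_n\le t\}$. So $\theta_n$ is the time lag of nucleation theory. The lower bound below is that of \cite[Thm 6.1]{HY}, here without a moment condition.

\begin{theorem}\label{thm:tau}
For every $\Pi$ and $t\ge0$,
\begin{equation}\label{eq:taubounds}
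Ge^{-J_nt}\le\Pb_\Pi\{\tau_n>t\}\le\big(G+\Pb\{S_n>t\}\big)e^{-J_n(t-\theta_n)}\,,
\end{equation}
and $e^{J_nt}\Pb_\Pi\{\tau_n>t\}\to Ge^{J_n\theta_n}$ as $t\to\infty$. Along any sequence of parameters,
\[
\sup_\Pi\big|\Pb_\Pi\{J_n\tau_n>s\}-G(\Pi)e^{-s}\big|\to0\quad\text{for all }s>0
\]
holds if and only if $J_n\theta_n\to0$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:prod} and \eqref{eq:concave} give $G\le\Gc(g)\le G+r^+(t)$. Moreover $\Eb(t-S_n)_+=t-\theta_n+\Eb(S_n-t)_+$ lies between $t-\theta_n$ and $t$. So \eqref{eq:tau} yields \eqref{eq:taubounds} and the limit in $t$.

If $J_n\theta_n\to0$, use \eqref{eq:taubounds} and $\Pb\{J_nS_n>s\}\le J_n\theta_n/s$. Conversely, take the empty initial state and $s=1$. Then $\Eb(1-J_nS_n)_+\to1$, so $\Eb e^{-J_nS_n}\to1$. Since $\Eb e^{-J_nS_n}\le(1+J_n\theta_n)^{-1}$, we get $J_n\theta_n\to0$.
\end{proof}

\section{Metastability and cutoff close to $z_s$}\label{sec:meta}

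We first complete the metastability result of \cite[Sec.~7]{HY}. Its hypotheses include $b_i/a_i\to z_s>0$ and $b_{i+1}/b_i\to1$. As recalled there from \cite{Kreer,Penrose}, they imply that $n^*$ and $1/\gamma_{n^*}$ are bounded by a power of $1/(z-z_s)$, while $J_{n^*}$ is smaller than every power of $z-z_s$. Take $n=n^*$. Then $J_n\theta_n\le nJ_n/\gamma_n\to0$. Also $|\log\pi_i|+|\log w_i|=O(i)$, so $\log B_n=O(n)$. By Theorems \ref{thm:qsd} and \ref{thm:tau}, all initial laws with $G$ bounded below reach the QSD in a time polynomial in $1/(z-z_s)$. Moreover, $J_n\tau_n$ converges to the standard exponential law if and only if $G\to1$.

To locate the time of convergence, we assume from now on the classical form \cite{Penrose}
\begin{equation}\label{H}\tag{H}
a_i=i^\alpha\,,\qquad b_i=a_i(z_s+qi^{-\mu})\,,\qquad0\le\alpha<1\,,\quad0<\mu<1\,,\quad z_s,q>0\,.
\end{equation}
All limits are taken as $z\downarrow z_s$. Define
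\[
\nu=\Big(\frac q{z-z_s}\Big)^{1/\mu},\qquad\omega=\mu q\,\nu^{\alpha-\mu-1}\,,\qquad\sigma=\sqrt{z_s\nu^\alpha/\omega}\,,\qquad N=\nu/\sigma\,.
\]
The drift of $X$ vanishes at $\nu$ with slope $\omega$, and $n^*=\lfloor\nu\rfloor$. Noise and drift are comparable in a window of width $\sigma$ around $\nu$. Note that $\omega\to0$, $\sigma\to\infty$ and $N\to\infty$. We let $n=n(z)\ge n^*$ satisfy
\begin{equation}\label{eq:range}
(n-\nu)/\sigma\to x\in[0,\infty]\,,\qquad n/\nu\to\chi\in[1,\infty)\,.
\end{equation}
Every choice $n^*\le n=O(n^*)$ has such subsequences, and $n=n^*$ corresponds to $x=0$. Set
\[
\Xi(k)=\int_0^k\frac{1-\xi^{(1-\alpha)/\mu}}{1-\xi}\,d\xi\,,\qquad\beta(k)=(k^\mu-1)e^{\Xi(k^\mu)}\,,\qquad t_-=\frac{\log(N/\mu)-\Xi(1)}\omega\,.
\]
Put $t_+=t_-+\omega^{-1}\log\beta(n/\nu)$ if $x=\infty$, and $t_+=0$ otherwise. The times $t_-$ and $t_+$ will be those needed to go from the window to $1$ and to $n+1$. Finally, fix $G_0\in(0,1)$ and let
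\[
\bar D(t)=\sup\{D_\Pi(t):G(\Pi)\ge G_0\}\,.
\]
Some such constraint is needed: without it, adding initial clusters makes the supremum equal to $1$ at all times.

\begin{theorem}\label{thm:cutoff}
Assume \eqref{H} and \eqref{eq:range}.
\begin{itemize}
\item[(a)] If $\alpha\le2\mu$, there is a continuous non-increasing function $\Rc$, with $\Rc(-\infty)=\infty$ and $\Rc(\infty)=0$, such that for all $s\in\Rb$
\[
\bar D(2t_-+s/\omega)\to1-G_0^{\Rc(s)}\,.
\]
If $x=0$, then $\Rc(s)=\cosh(e^{-s})-1$. If $x=\infty$, then $\Rc(s)=\exp(e^{-s})-\exp(-\beta(\chi)e^{-s})$.
\item[(b)] If $\alpha>2\mu$, let $\lambda_0$ be the decreasing limit as $m\to\infty$ of $\gamma_m$ evaluated at $z=z_s$. Then $\lambda_0>0$, and $\bar D(s\lambda_0^{-1}\log(1/J_n))$ tends to $1$ for $0<s<1$ and to $0$ for $s>1$.
\end{itemize}
\end{theorem}

Case (a) contains the usual three-dimensional exponents, $\mu=1/3$ and $\alpha\in\{1/3,2/3\}$. Its cutoff time is $2t_-\sim\frac{1-\mu}{\mu q}\nu^{1+\mu-\alpha}\log\nu$. For $0<x<\infty$, the profile is minus the derivative of the right side of \eqref{eq:limminus} below. In case (b) we obtain the location of the cutoff but not its profile. The second theorem holds for all exponents.

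\begin{theorem}\label{thm:flux}
Assume \eqref{H} and \eqref{eq:range}, and let $s\in\Rb$.
\begin{itemize}
\item If $x=0$, then $\Pb\{S_n\le t_-+s/\omega\}\to\exp(-\frac12e^{-2s})$ and $\gamma_n\sim2\omega$.
\item If $x=\infty$, then $\Pb\{S_n\le t_-+t_++s/\omega\}\to\exp(-e^{-s})$ and $\gamma_n\sim\omega$.
\end{itemize}
\end{theorem}

Both proofs evaluate the scalar products in \eqref{eq:split}, which concentrate on the window. Below, $z$ is close to $z_s$. The positive constants $c$, $A$, and those implied by $\lesssim$ and $\asymp$, do not depend on $z$ or on cluster sizes, and may change from line to line. Put
\[
y_j=\frac{j-\nu}\sigma\,,\qquad\delta_j=a_jz-b_j=qj^\alpha(\nu^{-\mu}-j^{-\mu})\,.
\]
For $j\in I\setminus\{\nu\}$ we have $|\delta_j|\asymp j^{\alpha-\mu}|y_j|/N$, and therefore
\begin{equation}\label{eq:delta}
\frac\omega{|\delta_j|}\asymp\frac{(j/\nu)^{\mu-\alpha}}{\sigma|y_j|}\,,\qquad\frac{\delta_j^2}{b_j}\asymp(j/\nu)^{\alpha-2\mu}\,\omega y_j^2\,.
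\end{equation}
Summing separately over $j\ge\nu/2$ and over $j<\nu/2$, where $|y_j|\asymp N$, gives for fixed $\epsilon>0$ and all $y\ge1$
\begin{equation}\label{eq:sum}
\sum_{|y_j|\ge y}\frac\omega{|\delta_j|}\,|y_j|^{-\epsilon}\lesssim y^{-\epsilon}\,,\qquad\sum_{|y_j|\ge1}\frac\omega{|\delta_j|}\lesssim\log N\,.
\end{equation}

\begin{lemma}\label{lem:static}
The following hold for $j\in I$.
\begin{itemize}
\item[(i)] $\pi_jR_j\le1/|\delta_j|$ if $j<\nu$, and $\pi_jh_j\le J_n/|\delta_j|$ if $j>\nu$. In both cases $\int_0^\infty p_{ij}\le1/|\delta_j|$ for all $i$.
\item[(ii)] If $y_j\to y\in\Rb$, then $\hb_j\to\Phi(y)/\Phi(x)$ and $\omega\sigma\pi_j/J_n\to\Phi(x)/\varphi(y)$. Moreover $\log(1/J_n)\asymp N^2$ and $J_{j-1}/J_n\le e^{A(1+y_j^2)}$.
\item[(iii)] $K_{n^*}$ and $\sum_jf_j$ are bounded, and $\lim_{j_0\to\infty}\limsup_{z\downarrow z_s}\sum_{j>j_0}f_j=0$.
\item[(iv)] If $\xi$ is supported on sizes $i<\nu$, then $\langle\xi,-L\xi\rangle\ge\sum_i\pi_i\xi_i^2\,\delta_i^2/(4b_i)$. This also holds at $z=z_s$, with $\nu=\infty$.
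\end{itemize}
\end{lemma}

\begin{proof}
The sequence $\varrho_i=a_iz/b_i$ is increasing, crosses $1$ at $\nu$, and equals $w_i/w_{i-1}$ for $i\ge2$.

(i) Comparison with a geometric series gives $R_j\le1/(w_{j-1}(1-\varrho_j))$ for $j<\nu$, and $\sum_{k=j}^n1/w_k\le1/(w_j(1-1/\varrho_j))$ for $j>\nu$. These are the first two bounds. The third follows from \eqref{eq:green}.

(ii) The number $\log\varrho_i$ is comparable to $\nu^{-\mu}-i^{-\mu}$, with the same sign. For bounded $y_i$ it equals $(1+o(1))y_i/\sigma$. By summation,
\[
cy_j^2-A\le\log(w_j/w_{n^*})\le Ay_j^2+A\qquad(1\le j\le n)\,,
\]
and $w_j/w_{n^*}\to e^{y^2/2}$ if $y_j\to y$. Dominated convergence gives $R_j\sim\sigma\Phi(y)/(\varphi(0)w_{n^*})$ and $1/J_n\sim\sigma\Phi(x)/(\varphi(0)w_{n^*})$. The two limits follow, since $\pi_j\sim w_j/(\omega\sigma^2)$. Taking $j=1$ gives $\log(1/w_{n^*})\asymp N^2$, hence $\log(1/J_n)\asymp N^2$. Keeping the last terms of $R_j$ gives $R_j\gtrsim\min(j-1,\sigma)e^{-A(1+y_j^2)}/w_{n^*}$. This proves the last bound, because $j-1<\sigma$ implies $\sigma\le e^{Ay_j^2}$.

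(iii) For $j\le\nu$ we have $\log(w_j/w_1)\le-c\sum_{i=2}^j(i^{-\mu}-j^{-\mu})$, so $f_j\le\pi_j\lesssim e^{-cj^{1-\mu}}$. For $j>\nu$ the $w_j$ increase, so $f_j\lesssim nJ_n$. Finally $n^2J_n\to0$ by (ii).

(iv) Insert $2\xi_i\xi_{i+1}\le\varrho_i^{-1/2}\xi_i^2+\varrho_i^{1/2}\xi_{i+1}^2$ in \eqref{eq:green}. The coefficient of $\pi_i\xi_i^2$ is then
\[
a_iz(1-\varrho_i^{-1/2})+b_i(1-\varrho_{i-1}^{1/2})\ge(\sqrt{b_i}-\sqrt{a_iz})^2\ge\delta_i^2/(4b_i)\,.\qedhere
\]
\end{proof}

Outside the window, the motion is nearly deterministic. Let $\Theta(j)=\sum_{i=2}^j1/|\delta_i|$ for $j<\nu$ and $\Theta(j)=\sum_{i=j}^n1/|\delta_i|$ for $j>\nu$, so that $\Theta(1)=\Theta(n+1)=0$. In the next lemma, $\pm$ is the sign of $y_j$, and positive $y_j$ are considered only when $x=\infty$.

\begin{lemma}\label{lem:fluid}
For $|y_j|\ge1$,
\begin{equation}\label{eq:Theta}
\omega(\Theta(j)-t_\pm)=-\log|y_j|+O(1)\,,
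\end{equation}
and the error is $o(1)$ for bounded $y_j$. Let $|y_j|\ge2$, and let $T'\le T$ be the exit time from $\{i\in I:y_i/y_j>1/2\}$. There is $\epsilon>0$ such that
\begin{equation}\label{eq:fluid}
\omega\,\Eb_j\big|T'+\Theta(X_{T'})-\Theta(j)\big|\lesssim|y_j|^{-\epsilon}\,,\qquad\Pb_j\{T'<T\}\lesssim|y_j|^{-\epsilon}\,.
\end{equation}
In particular, $\ell_j(t_\pm+s/\omega)\lesssim|y_j|^{-\epsilon}$ for each fixed $s$, with a constant depending on $s$.
\end{lemma}

\begin{proof}
On each side of $\nu$, the function $\omega/|\delta_i|$ has at most two intervals of monotonicity. Its maximum over $|y_i|\ge1$ tends to $0$. So $\omega\Theta(j)$ equals the corresponding integral up to a uniform $o(1)$. The substitution $\xi=(i/\nu)^\mu$ turns $\omega\,di/|\delta_i|$ into $\xi^{(1-\alpha)/\mu}d\xi/|1-\xi|$. Hence
\[
\omega(\Theta(j)-t_\pm)=-\log\Big(\frac N\mu\big|1-(j/\nu)^\mu\big|\Big)+\Xi(1)-\Xi((j/\nu)^\mu)+o(1)\,,
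\]
which proves the first claims.

By Dynkin's formula, $T'+\Theta(X_{T'})-\Theta(j)$ is the sum of $\int_0^{T'}(L\Theta+1)(X_t)\,dt$ and a stopped martingale. We have
\[
(L\Theta+1)(i)=\begin{cases}a_iz\,(|\delta_{i+1}|^{-1}-|\delta_i|^{-1})&\text{below }\nu\,,\\ b_i\,(|\delta_{i-1}|^{-1}-|\delta_i|^{-1})&\text{above }\nu\,.\end{cases}
\]
Since $|\delta_{i\pm1}-\delta_i|\lesssim i^{\alpha-\mu-1}$, this is $O(y_i^{-2})$ for $i\ge\nu/2$ and $O(i^{\mu-1})$ for $i<\nu/2$. At $i$, the bracket of the martingale grows at rate $O(b_i/\delta_i^2)$. By Lemma \ref{lem:static}(i), the mean time spent at $i$ is at most $1/|\delta_i|$. By \eqref{eq:delta} and \eqref{eq:sum}, the expectation in \eqref{eq:fluid}, multiplied by $\omega$, is therefore at most a constant times
\[
y_j^{-2}+\omega\sum_{i<\nu/2}i^{2\mu-\alpha-1}+\Big(y_j^{-2}+\omega^2\sum_{i<\nu/2}i^{3\mu-2\alpha}\Big)^{1/2}.
\]
Both terms involving sums are $O((\omega+\nu^{\mu-1})\log\nu)$, hence bounded by a negative power of $\nu$. As $|y_j|\lesssim\nu$, the first bound in \eqref{eq:fluid} follows.

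On $\{T'<T\}$, \eqref{eq:delta} gives $\omega(\Theta(X_{T'})-\Theta(j))\ge c$. So Markov's inequality yields the second bound. On $\{T'=T\}$ we have $\Theta(X_{T'})=0$, and the last claim follows from \eqref{eq:Theta} and Markov's inequality.
\end{proof}

Inside the window, the motion is diffusive. Let $dY_s=Y_s\,ds+\sqrt2\,dB_s$ with $Y_0=y$, where $B$ is a Brownian motion. Then $W=\lim_{s\to\infty}e^{-s}Y_s$ is Gaussian with mean $y$ and variance $1$. Let $\zeta$ be the hitting time of $x$ by $Y$, with $\zeta=\infty$ if $x=\infty$. Define
\[
U^-(y,s)=\Pb\{\zeta=\infty,\ -e^{-s}<W<0\}\,,\qquad U^+(y)=\begin{cases}\Pb\{0<W<1\}&\text{if }x=\infty\,,\\ \Phi(y)/\Phi(x)&\text{if }x<\infty\,.\end{cases}
\]

\begin{lemma}\label{lem:window}
If $y_j\to y\in(-\infty,x)$, then $u_j(t_-+s/\omega)\to U^-(y,s)$ for all $s\in\Rb$, and $v_j(t_+)\to U^+(y)$. If $\omega(t-t_-)\to\infty$, then $\max_j\ell_j(t)\to0$.
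\end{lemma}

\begin{proof}
Let the chain continue beyond $n+1$ with the rates \eqref{H}. The process $s\mapsto(X_{s/\omega}-\nu)/\sigma$ has jumps $\pm1/\sigma$. Its drift $\delta_i/(\omega\sigma)$ and variance rate $(a_iz+b_i)/(\omega\sigma^2)$ converge to $y$ and $2$ as $y_i\to y$, locally uniformly. The limiting martingale problem is well posed. Under these conditions the process converges weakly to $Y$ \cite[Ch.~7, Thm 4.1]{EK}. Since $Y$ is non-degenerate, the exit time and exit point of $(-M,M\wedge x)$ converge as well, for each fixed large $M$.

Suppose the exit is at $-M$, or at $M$ when $x=\infty$. By the strong Markov property and Lemma \ref{lem:fluid}, the chain is then absorbed on the same side after a further time $t_\pm-\omega^{-1}(\log M+\text{error})$. Both the error, in probability, and the probability of absorption on the other side vanish as $z\downarrow z_s$ and then $M\to\infty$. Also, the hitting time of $M$ by $|Y|$, minus $\log M$, tends almost surely to $-\log|W|$. We obtain the following limits in law:
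\begin{itemize}
\item $\omega(T-t_-)$ on $\{X_T=1\}$ converges to $-\log|W|$ on $\{\zeta=\infty,W<0\}$;
\item if $x=\infty$, $\omega(T-t_+)$ on $\{X_T=n+1\}$ converges to $-\log W$ on $\{W>0\}$;
\item if $x<\infty$, $\omega T$ on $\{X_T=n+1\}$ converges to $\zeta$ on $\{\zeta<\infty\}$.
\end{itemize}
This gives the two limits, noting that $v_j(t_+)=\hb_j$ when $x<\infty$.

For the last claim, note that $\omega(t_+-t_-)$ is bounded above. Take a maximizing $j$ and a subsequence along which $y_j\to y\in[-\infty,x]$. If $y$ is infinite, apply Lemma \ref{lem:fluid}. If $y$ is finite, apply the limits above, which remain valid for $y=x$ with $\zeta=0$.
\end{proof}

We record the explicit cases. For $x=\infty$,
\begin{equation}\label{eq:Uinf}
U^-(y,s)=\int_0^{e^{-s}}\varphi(y+\xi)\,d\xi\,,\qquad U^+(y)=\int_0^1\varphi(y-\xi)\,d\xi\,.
\end{equation}
For $x=0$, the reflection principle for the symmetric diffusion $Y$ gives
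\begin{equation}\label{eq:Uzero}
U^-(y,s)=\int_0^{e^{-s}}\big(\varphi(y+\xi)-\varphi(y-\xi)\big)\,d\xi\qquad(y<0)\,.
\end{equation}
We shall also use the identity
\begin{equation}\label{eq:gauss}
\int_\Rb\frac{\varphi(y+\xi)\varphi(y+\xi')}{\varphi(y)}\,dy=e^{\xi\xi'}\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:flux}]
For every $x\in[0,\infty]$, we claim that
\begin{equation}\label{eq:limplus}
\omega\int_{t_-+t_++s/\omega}^\infty r^+=\frac\omega{J_n}\sum_j\pi_j\,u_j(t_-+s/\omega)\,v_j(t_+)\longrightarrow\Phi(x)\int_{-\infty}^x\frac{U^-(y,s)U^+(y)}{\varphi(y)}\,dy<\infty\,.
\end{equation}
The equality is \eqref{eq:split}. On bounded sets of $y_j$, the Riemann sums converge by Lemmas \ref{lem:static}(ii) and \ref{lem:window}. For $y_j\le-2$, use $\pi_jv_j\le\pi_j\hb_j\le J_n/|\delta_j|$ and $u_j\lesssim|y_j|^{-\epsilon}$. For $y_j\ge2$ and $x=\infty$, use $\pi_ju_j\le\pi_jh_j\le J_n/|\delta_j|$ and $v_j\lesssim y_j^{-\epsilon}$. By \eqref{eq:sum}, the tails are uniformly small, which proves \eqref{eq:limplus}.

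For $x=\infty$, \eqref{eq:Uinf} and \eqref{eq:gauss} show that the limit is $\int_0^{e^{-s}}(1-e^{-\xi})\,d\xi/\xi$. For $x=0$, it is $\int_0^{e^{-s}}(1-e^{-\xi^2/2})\,d\xi/\xi$. This follows from \eqref{eq:Uzero} and the integration by parts
\[
e^{-\xi^2/2}\int_0^\infty2\sinh(\xi y)\Phi(-y)\,dy=\frac{2e^{-\xi^2/2}}\xi\int_0^\infty(\cosh(\xi y)-1)\varphi(y)\,dy=\frac{1-e^{-\xi^2/2}}\xi\,.
\]
The left side of \eqref{eq:limplus} is convex in $s$, so its derivative converges. This gives both limit laws.

Let $k=2$ if $x=0$, and $k=1$ if $x=\infty$. We have shown that $Z_z=\omega(S_n-t_--t_+)$ converges in law to a variable $Z$ with $\Pb\{Z>s\}\asymp e^{-ks}$ for $s\ge0$. Since $S_n$ has an independent exponential summand with parameter $\gamma_n$,
\[
\Pb\{Z_z>s\}\ge e^{-s\gamma_n/\omega}\,\Pb\{Z_z>0\}\qquad(s>0)\,.
\]
Letting $z\downarrow z_s$ and then $s\to\infty$ gives $\liminf\gamma_n/\omega\ge k$.

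Next, $|\Eb e^{\mathrm i\lambda Z_z}|^2\le(1+\lambda^2\omega^2V_n)^{-1}$. So tightness implies that the variance $\omega^2V_n$ is bounded, and then that $\Eb Z_z$ is bounded. Suppose $\gamma_n\ge(k+\eta)\omega$ along a subsequence, for some $\eta>0$. As for \eqref{eq:chernoff}, we get $\log\Eb e^{kZ_z}\le k\Eb Z_z+A\omega^2V_n$, with $A$ depending on $\eta$. Fatou's lemma would give $\Eb e^{kZ}<\infty$, which is false. Hence $\gamma_n\sim k\omega$.
\end{proof}

The function $r^-$ needs a stronger estimate, because the weights $\pi_j/J_n$ are very large below the window. This is where the condition $\alpha\le2\mu$ enters.

\begin{lemma}\label{lem:profile}
If $\alpha\le2\mu$, then $r(2t_-+s/\omega)\to\Rc(s)$ locally uniformly in $s$, for a function $\Rc$ with the properties listed in Theorem \ref{thm:cutoff}(a).
\end{lemma}

\begin{proof}
Fix $s$ and put $t=t_-+s/(2\omega)$. We claim that
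\begin{equation}\label{eq:limminus}
\omega\int_{2t}^\infty r^-=\frac\omega{J_n}\sum_j\pi_ju_j(t)^2\longrightarrow\Phi(x)\int_{-\infty}^x\frac{U^-(y,s/2)^2}{\varphi(y)}\,dy<\infty\,.
\end{equation}
As for \eqref{eq:limplus}, only the tails need an argument. For $y_j\ge2$ and $x=\infty$, \eqref{eq:fluid} gives $h_j\lesssim y_j^{-\epsilon}$. So $\pi_ju_j^2\lesssim J_n|\delta_j|^{-1}y_j^{-\epsilon}$, and \eqref{eq:sum} applies.

For the left tail, fix a large $M$ and let $m=\lfloor\nu-M\sigma\rfloor$. Write $u^{(m)}$ for the function $u$ with $m$ in place of $n$. According to whether the chain reaches $m+1$ or not,
\[
u_j\le u_j^{(m)}+R_j/R_{m+1}\qquad(j\le m)\,.
\]
For $y_j\le-3M$, \eqref{eq:fluid} gives $R_j/R_{m+1}\lesssim|y_j|^{-\epsilon}$. So Lemma \ref{lem:static} and \eqref{eq:sum} yield, for $M'\ge3M$,
\begin{equation}\label{eq:tail1}
\frac\omega{J_n}\sum_{y_j\le-M'}\pi_j\Big(\frac{R_j}{R_{m+1}}\Big)^2\le\frac{J_m}{J_n}\sum_{y_j\le-M'}\frac\omega{|\delta_j|}\,\frac{R_j}{R_{m+1}}\lesssim e^{AM^2}(M')^{-\epsilon}\,.
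\end{equation}

To bound $u^{(m)}$, let $2\le k\le m$. Since $\alpha\le2\mu$, \eqref{eq:delta} gives $\delta_i^2/b_i\gtrsim\omega y_k^2$ for all $i\le k$. Hence $\gamma_k\gtrsim\omega y_k^2$ by Lemma \ref{lem:static}(iv). By Lemma \ref{lem:static}(i) and $R_i-R_{i-1}=1/(b_i\pi_i)$, we have $\pi_iR_i^2\le(R_i-R_{i-1})b_i/\delta_i^2$. Therefore $\sum_{i\le j}\pi_iR_i^2\lesssim R_j/(\omega y_j^2)$ for $j\le m$. Now \eqref{eq:moments}, \eqref{eq:sum} and \eqref{eq:Theta} give
\[
V_k\lesssim(\omega y_k)^{-2}\,,\qquad\theta_k\le\Theta(k)\le t_--\omega^{-1}(\log|y_k|-A)\,.
\]
Apply \eqref{eq:chernoff} with $\lambda=c\,\omega y_k^2$, together with Lemma \ref{lem:static}(ii). For all $s'\ge s$,
\[
\Big(\frac{J_{k-1}}{J_n}\Big)^2\Pb\{S_k+S_k'>2t_-+s'/\omega\}\le\exp\big(Ay_k^2-cy_k^2(s'+2\log|y_k|)\big)\le e^{-M^2-(s'-s)}\,,
\]
provided $M$ is large enough in terms of $s$. By \eqref{eq:split} for $m$, and \eqref{eq:max} with $I'=\{2,\dots,m\}$,
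\begin{equation}\label{eq:tail2}
\frac\omega{J_n}\sum_{j\le m}\pi_ju_j^{(m)}(t)^2=\omega\int_{2t}^\infty\frac{u_2^{(m)}}{\hb_2}\le e^{-M^2}\,.
\end{equation}
Letting $M'\to\infty$ and then $M\to\infty$ in \eqref{eq:tail1} and \eqref{eq:tail2} proves \eqref{eq:limminus}.

By \eqref{eq:split} and the spectral theorem, $r^-$ is a non-negative combination of decreasing exponentials. So the functions $s\mapsto r^-(2t_-+s/\omega)$ are convex and non-increasing. By \eqref{eq:limminus} they are locally bounded, hence locally equicontinuous. They therefore converge locally uniformly to $\Rc^-$, defined as minus the derivative of the limit in \eqref{eq:limminus}. This function is integrable at $+\infty$, so $\Rc^-(\infty)=0$.

By \eqref{eq:Uinf}--\eqref{eq:gauss}, the limit in \eqref{eq:limminus} is the integral over $[0,e^{-s/2}]^2$ of $e^{\xi\xi'}$ when $x=\infty$, and of $\sinh(\xi\xi')$ when $x=0$. These integrals equal
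\[
\int_0^{e^{-s}}\frac{e^\xi-1}\xi\,d\xi\qquad\text{and}\qquad\int_0^{e^{-s}}\frac{\cosh\xi-1}\xi\,d\xi\,.
\]
Thus $\Rc^-(s)$ is $\exp(e^{-s})-1$ and $\cosh(e^{-s})-1$, respectively. Since $r^-=w_1u_2/J_n$ increases with $n$, we have $\Rc^-(s)\ge\cosh(e^{-s})-1$ for every $x$. Hence $\Rc^-(-\infty)=\infty$.

Finally, $r^+(2t_-+s/\omega)\to1-\exp(-\beta(\chi)e^{-s})$ locally uniformly. For $x=\infty$, this is Theorem \ref{thm:flux}. For $x<\infty$, we have $\beta(\chi)=0$, and the claim holds because $r^+$ is non-increasing, $\omega\int_{t_-}^\infty r^+$ is bounded by \eqref{eq:limplus}, and $\omega t_-\to\infty$. Adding the two limits gives $\Rc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cutoff}(a)]
Let $t=2t_-+s/\omega$. By Lemma \ref{lem:window}, $\max_i\ell_i(t)\to0$. Since $\pi_ju_j\le f_j$, Lemma \ref{lem:static}(iii) then gives $\langle u,\one\rangle\to0$.

\emph{Upper bound.} The number $r=r(t)$ is bounded by Lemma \ref{lem:profile}. Fix a small $\eta>0$ and put
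\[
p_1=(1+r^-)\big(1+(1+r^-)\eta\big)\ge1\,,\qquad p_2=\frac{1-r^+}{1+\eta}\in[0,1]\,.
\]
If $\hb_i\le\eta$, then \eqref{eq:concave} and the inequalities $\xi\le-\log(1-\xi)\le\xi+\xi^2$ on $[0,1/2]$ give
\[
d_i\ge1-(1+r^-)\hb_i\ge h_i^{p_1}\,,\qquad g_i\le1-(1-r^+)\hb_i\le h_i^{p_2}\,.
\]
For the other sizes, $1-d_i>\eta$. By Lemma \ref{lem:prod}, the products over these sizes of $d_i^{C_i}$, $h_i^{C_i}$ and $g_i^{C_i}$ differ by at most $\max_i\ell_i/\eta=o(1)$. Hence, uniformly in $C$,
\[
d^C\ge(h^C)^{p_1}-o(1)\,,\qquad g^C\le(h^C)^{p_2}+o(1)\,.
\]
Jensen's inequality gives $\Gc(d)\ge G^{p_1}-o(1)$ and $\Gc(g)\le G^{p_2}+o(1)$, uniformly in $\Pi$. By \eqref{eq:coupling}, $\bar D(t)\le1-G_0^{p_1-p_2}+o(1)$. Since $p_1-p_2=r+O(\eta)$, we obtain $\limsup\bar D(t)\le1-G_0^{\Rc(s)}$.

\emph{Lower bound.} Start from $M_0=\lfloor\log G_0/\log h_2\rfloor$ clusters of size $2$. Then $G\ge G_0$ and $M_0\hb_2\to\log(1/G_0)$. Fix $j_0$. A cluster of size at most $j_0$ dissolves within one unit of time with probability at least $c(j_0)>0$. Therefore
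\[
\Pb_2\{T>t,\ X_t\le j_0\}\le\frac{\ell_2(t)-\ell_2(t+1)}{c(j_0)}=\frac{r(t)-r(t+1)}{c(j_0)}\,\hb_2=o(\hb_2)\,,
\]
by Lemma \ref{lem:profile} and $\omega\to0$. Also $g_2\to1$. Given $\tau_n>t$, each initial cluster is thus alive and larger than $j_0$ with probability $(\Rc(s)+o(1))\hb_2$, independently of the others. So a cluster larger than $j_0$ is present with probability at least $1-G_0^{\Rc(s)}-o(1)$. Under $\qsd$, this event has probability at most $\sum_{j>j_0}f_j$. Let $j_0\to\infty$ and use Lemma \ref{lem:static}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cutoff}(b)]
At $z=z_s$ we have $\delta_i^2/b_i\asymp i^{\alpha-2\mu}$, so $\lambda_0>0$ by Lemma \ref{lem:static}(iv). Let $t=s\lambda_0^{-1}\log(1/J_n)\asymp N^2$.

\emph{The case $s<1$.} Fix $m$ such that $s\gamma_m<\lambda_0$ at $z=z_s$. Kill the chain at $m+1$ and keep only the first term of the spectral expansion of $p_{22}$. This gives $\ell_2(t)\ge c(m)e^{-\gamma_mt}$, so $r(t)=w_1\ell_2(t)/J_n\to\infty$. Start from $M_0$ clusters of size $2$, as above. Given $\tau_n>t$, the number of those still alive is binomial with mean at least $M_0\hb_2r(t)\to\infty$. Under $\qsd$, the total number of clusters has bounded mean. Hence $\bar D(t)\to1$.

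\emph{The case $s>1$.} By Lemma \ref{lem:prod} and \eqref{eq:concave}, $\Gc(g)-\Gc(d)\le r(t)$ and $\max_i\ell_i\le r(t)$. In view of \eqref{eq:coupling} and Lemma \ref{lem:static}(iii), it suffices to prove $r(t)\to0$.

We have $\omega N^2\asymp\nu^{\alpha-2\mu}$. By \eqref{eq:moments}, \eqref{eq:sum} and Lemma \ref{lem:static}, it follows that $\theta_n\lesssim\omega^{-1}\log N=o(t)$. Hence $r^+(t)\to0$. We split $r^-$ according to the maximum $k$ of the path. Put $m=\lfloor\nu-\sigma N/\log N\rfloor$, and note that \eqref{eq:delta} gives
\begin{equation}\label{eq:pot}
\delta_i^2/b_i\gtrsim\min(i^{\alpha-2\mu},\omega y_i^2)\qquad(i<\nu)\,.
\end{equation}

If $y_k>-1$, then $J_{k-1}/J_n$ is bounded and $\Pb\{S_k+S_k'>t\}\le2\theta_n/t\to0$. If $k>m$ and $y_k\le-1$, then $\gamma_k\gtrsim\min(1,\omega y_k^2)$ by Lemma \ref{lem:static}(iv). Using \eqref{eq:chernoff} with $\lambda=\gamma_k/2$, we get
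\[
\Big(\frac{J_{k-1}}{J_n}\Big)^2\Pb\{S_k+S_k'>t\}\le\exp(Ay_k^2-\gamma_kt/4)\,,\qquad\frac{\gamma_kt}{y_k^2}\gtrsim\min(\log^2N,\omega N^2)\to\infty\,.
\]
By \eqref{eq:max}, the paths with $k>m$ contribute $o(1)$ to $r^-(t)$. By \eqref{eq:spectral} and Lemma \ref{lem:static}(iii), those with $k\le m$ contribute $O(e^{-\gamma_mt}/J_n)$. It remains to show that $\liminf\gamma_m\ge\lambda_0$.

Take a subsequence along which $\gamma_m$ tends to its lower limit $\gamma$, which is finite as $\gamma_m\le\gamma_2$. Let $\psi$ be the principal eigenvector for the threshold $m$. Since $\omega y_m^2\to\infty$, Lemma \ref{lem:static}(iv) and \eqref{eq:pot} show that the probability vectors $(\pi_i\psi_i^2)_i$ are tight. Along a further subsequence, they converge to a probability vector $(e_i)_{i\ge2}$. For fixed $l$, truncate $\psi$ to $\{2,\dots,l\}$ in \eqref{eq:green}. This gives
\[
\gamma_l\sum_{i\le l}\pi_i\psi_i^2\le\gamma_m+a_lz\,\pi_l\psi_l^2\,,\qquad\text{and so}\qquad\lambda_0\sum_{i\le l}e_i\le\gamma+a_lz_se_l\,.
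\]
Since $\sum_l1/a_l=\infty$, we have $\liminf_la_le_l=0$. Hence $\gamma\ge\lambda_0$.
\end{proof}

\end{document}
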